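\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\div{\operatorname{div}}
\def\erf{\operatorname{erf}}
\def\erfc{\operatorname{erfc}}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\cU{\mathcal U}
\def\cT{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Nonlinear diffusion coefficients from one experiment]{On the identification of nonlinear diffusion coefficients from one arbitrary experiment: uniqueness and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the boundary temperature and heat flux of one given experiment determine the coefficient $a(u)$ in $\partial_tu=\div(a(u)\nabla u)$. For constant initial temperature we prove that they do, in every dimension and for all Lipschitz coefficients, if the boundary temperature leaves its initial value at a finite order in time and satisfies a mild sign condition at the start. At later times it only has to be smooth, and the flux is needed only near the points where new extreme temperatures are reached. We also prove that the condition on the start cannot be dropped. There is a smooth, strictly increasing boundary temperature, flat at $t=0$, for which the linear heat equation and a nonlinear one with a $C^\infty$ coefficient produce the same flux.
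\end{abstract}

\maketitle

\section{Introduction}
Consider a body $\Omega\subset\RR^d$, $d\ge1$, whose temperature obeys the quasi-linear heat equation
\begin{align}\label{eq:par}
\partial_tu-\div(a(u)\nabla u)=0\qquad\text{in }\Omega\times(0,T)
\end{align}
with an unknown conductivity $a$. The initial temperature is constant, and we normalize it to zero. One experiment is performed, in which
\begin{align}\label{eq:bc}
u=g\quad\text{on }\partial\Omega\times(0,T),\qquad u(0)=0\quad\text{in }\Omega,
\end{align}
and the flux
\begin{align}\label{eq:flux}
j=a(u)\partial_nu\qquad\text{on }\Gamma_M\times(0,T)
\end{align}
is recorded on a part $\Gamma_M$ of the boundary. The datum $g$ is given and may not be designed for the purpose of the proof. With $j_1,j_2$ denoting the fluxes for two coefficients $a_1,a_2$, the question is whether
\begin{align}\label{eq:question}
j_1\equiv j_2\ \text{ on }\Gamma_M\times(0,T)\quad\Longrightarrow\quad a_1\equiv a_2\ \text{ on the range of }g.
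\end{align}
We show that the answer depends on how the experiment starts. If $g$ vanishes to finite order at $t=0$, and natural conditions on its initial sign and on $\Gamma_M$ hold, then \eqref{eq:question} is true for all Lipschitz coefficients. If $g$ is flat at $t=0$, then \eqref{eq:question} can fail, even for $d=1$, strictly increasing $g$, and $C^\infty$ coefficients.

The stationary version of \eqref{eq:question} was settled by Cannon \cite{Ca67}. The parabolic problem goes back to Cannon and DuChateau \cite{CD73,CD80}. For $d=1$ and monotone data it has been treated by monotonicity and adjoint arguments; see e.g.\ \cite{Ch89,Du81,DTB04,Mu85} and the monograph \cite{Is06}. Such arguments separate coefficients that are ordered just above the initial value. They therefore give uniqueness in classes where two graphs cross only finitely often, such as the piecewise analytic functions. Analytic coefficients are also considered by D\"ummel and Handrock-Meyer \cite{DH88}. Lorenzi \cite{Lo86} assumes instead that $a$ is known on an initial interval of temperatures.

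Egger, Pietschmann, and Schlottbom \cite{EPS15} pointed out that identifiability in the multidimensional problem was open, and they obtained approximate identification from a nearly stationary experiment. In \cite{EPS17}, which is our starting point, they proved uniqueness even in the presence of unknown lower order terms, but from an infinite family of increasingly singular Dirichlet data. Stability estimates based on families of singular solutions are due to Choy and Kian \cite{CK24}. For a single experiment, Kaltenbacher and Rundell \cite{KR21} prove uniqueness from interior data at the final time and give reconstruction schemes for boundary time traces. To our knowledge, \eqref{eq:question} has not been decided for a given experiment and general smooth coefficients, not even for $d=1$.

Both of our proofs use the velocity of the isotherms. Where $\nabla u\ne0$, the time derivative of a function of $u$ is a space derivative times this velocity. This gains regularity and gives the inverse problem a Volterra structure. By Hopf's lemma, the gradient does not vanish where a new extreme temperature is reached, so uniqueness propagates once it has started. At $t=0$ the gradient degenerates. For a start of finite order, a blow-up argument leads to a self-similar problem, which we solve by a maximum principle for the flux at fixed temperature. For the counterexample, we show that a steep temperature step after a period of rest amplifies an undetected perturbation of $a$ by an arbitrarily large factor. Infinitely many such steps then create a perturbation out of nothing.

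We borrow several classical tools: the Kirchhoff and Cole--Hopf transformations, the selection of blow-up scales by P\'olya peaks, and the Leray--Schauder degree. The idea of a cascade that accumulates at the initial time is familiar from counterexamples to unique continuation \cite{Pl63}.

\medskip
Section~\ref{sec:ass} contains the assumptions and the two theorems. Section~\ref{sec:aux} treats the behavior of solutions for small times, and Section~\ref{sec:proof} the uniqueness proof. The counterexample is constructed in Section~\ref{sec:counter}. We close with applications and a discussion.

\section{Assumptions and main results}\label{sec:ass}
The first assumption fixes the setting.
\begin{assumption}\label{ass:1}
$\Omega\subset\RR^d$, $d\ge1$, is a bounded domain with smooth boundary. The coefficients satisfy $a\in W^{1,\infty}(\RR)$ and $0<\underline a\le a\le\overline a$. The datum is $g=t^\beta\tilde g$ with $\beta>1/2$ and $\tilde g\in C^\infty(\partial\Omega\times[0,T])$.
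\end{assumption}
Then \eqref{eq:par}--\eqref{eq:bc} has a unique bounded weak solution \cite{LSU}. By the maximum principle, its range up to time $t$ is the compact interval
$$I(t)=g(\partial\Omega\times[0,t])\ni0 .$$
The second assumption says that the extreme temperatures occur where we measure.
\begin{assumption}\label{ass:2}
$\Gamma_M\subset\partial\Omega$ is relatively open and contains a compact set $\Gamma_0$ with $g(\Gamma_0\times[0,t])=I(t)$ for all $0<t\le T$.
\end{assumption}
This holds if $\Gamma_M=\partial\Omega$, or if $g$ is supported in a compact subset of $\Gamma_M$. It holds for every nonempty open $\Gamma_M$ if $g$ depends only on $t$. The last assumption concerns arbitrarily small times only.
\begin{assumption}\label{ass:3}
The function $g_0=\tilde g(\cdot,0)$ does not vanish identically. Moreover, either $g_0$ takes both signs, or $g$ does not change sign on $\partial\Omega\times(0,t')$ for some $t'>0$.
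\end{assumption}
By Taylor's formula, every smooth $g$ with $g(\cdot,0)=0$ that is not flat at $t=0$ has the form $t^\beta\tilde g$ with an integer $\beta\ge1$ and $g_0\not\equiv0$.

\begin{theorem}\label{thm:1}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold, and let $j_1,j_2$ be the fluxes for the coefficients $a_1,a_2$ and the datum $g$. Then
$$j_1\equiv j_2\ \text{ on }\Gamma_M\times(0,T)\quad\Longleftrightarrow\quad a_1\equiv a_2\ \text{ on }I(T).$$
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\Omega=(0,2)$ and $a_2\equiv1$. There exist $T>0$, a coefficient $a_1\in C^\infty(\RR)$ as in Assumption~\ref{ass:1}, and $g\in C^\infty([0,T])$ with
$$g^{(m)}(0)=0\ \text{ for all }m\ge0,\qquad g'>0\ \text{ on }(0,T],$$
such that, if $g$ is prescribed at both end points, then $j_1\equiv j_2$ on $\partial\Omega\times(0,T)$, although $a_1\not\equiv a_2$ on $[0,\delta]$ for every $\delta>0$.
\end{theorem}

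We use the standard local estimates up to the boundary for linear parabolic equations \cite{LSU,Li96}. These are the H\"older estimates of De Giorgi and Nash, the Schauder estimates, and the $W^{1,p}$ and $W^{2,1}_p$ estimates for continuous leading coefficients. By $\gamma\in(0,1)$ we denote a H\"older exponent.

\section{Auxiliary results}\label{sec:aux}
Let $U$ solve $U_t=U_{xx}$ for $x>0$ with $U(0,t)=t^\beta$ and $U(\cdot,0)=0$. Explicitly,
\begin{align}\label{eq:U}
U(x,t)=\frac{C_\beta}{\sqrt t}\int_x^\infty(y-x)^{2\beta}e^{-y^2/4t}dy,\qquad -U_x(0,t)=\omega t^{\beta-\frac12},\quad\omega=\frac{\Gamma(\beta+1)}{\Gamma(\beta+\frac12)}.
\end{align}
We need Watson's inequality $\omega^2>\beta+\frac14$ \cite{Wa59}. It holds because $\omega^2/(\beta+\frac14)$ decreases strictly when $\beta$ is replaced by $\beta+1$ and tends to $1$ as $\beta\to\infty$.

For $x_1\in\partial\Omega$ and $0<t_1\le T$ we use the scaled variables
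\begin{align}\label{eq:scale}
x=x_1+\sqrt{t_1}\,y,\qquad t=t_1\tau,\qquad\hat u(y,\tau)=t_1^{-\beta}u(x,t),
\end{align}
with the axes rotated so that $e_d$ is the inner normal at $x_1$.
\begin{lemma}\label{lem:reg}
Let Assumption~\ref{ass:1} hold, and let $R>1$ and $p<\infty$. On the part of the scaled domain where $|y|\le R$ and $1/R\le\tau\le1$, the functions $\hat u$, $\nabla\hat u$, $\partial_\tau\hat u$ are bounded in $C^\gamma$, and $\nabla^2\hat u$, $\nabla\partial_\tau\hat u$ are bounded in $L^p$, uniformly in $x_1$ and $t_1$. If $t_1\to0$ and $x_1\to x_0$, then $\hat u$ and its gradient converge there uniformly to $g_0(x_0)U(y_d/\sqrt{a(0)},\tau)$ and its gradient.
\end{lemma}
\begin{proof}
The maximum principle gives $|\hat u|\le C\tau^\beta$. The scaled coefficient $a(t_1^\beta\,\cdot)$ is uniformly Lipschitz, and the scaled boundary and data are uniformly smooth for $\tau$ away from $0$. Hence $\hat u$ is H\"older continuous, and then so is $\nabla\hat u$. The non-divergence form of the equation now gives bounds in $W^{2,1}_p$.

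A difference quotient $q$ of $\hat u$ in time has smooth boundary values and solves $q_\tau=\div(\bar a\nabla q+q\nabla\bar a)$. Here $\bar a$ is the mean of the coefficient between the two values of $\hat u$, so it is H\"older continuous with bounded gradient. This gives the bounds for $\partial_\tau\hat u$ and $\nabla\partial_\tau\hat u$.

Finally, every limit is a bounded solution of $u_\tau=a(0)\Delta u$ in the half space with boundary values $g_0(x_0)\tau^\beta$ and zero initial values. This solution is unique.
\end{proof}

The next result says that the linearized inverse problem at $U$ has only the trivial solution.
\begin{lemma}\label{lem:model}
Let $h\in C((0,1])$ satisfy $|h(\xi)|\le C\xi$. Let $W$ be the bounded solution of
$$W_t-W_{xx}=h(U)\quad(x>0,\ 0<t\le1),\qquad W_x(0,t)=0,\qquad W(x,0)=0.$$
If $W(0,t)=\int_0^th(\tau^\beta)d\tau$ for $0<t\le1$, then $h\equiv0$.
\end{lemma}
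\begin{proof}
By self-similarity of $U$, the hypotheses remain valid for $h(\vartheta\,\cdot)$ with $0<\vartheta\le1$. They thus hold for the averages $\int h(\vartheta\,\cdot)\varphi(\vartheta)d\vartheta$ with $\varphi\in C_c^\infty(0,1)$, and it suffices to show that these vanish. We may therefore assume that $h$ is smooth on $(0,1]$ and that $m=\sup|h'|<\infty$.

Put $H=h(U)$, $z=W_t$, $v=z-H$, $\phi=-U_x>0$, and $c=U_t/\phi=-\phi_x/\phi$. Then
$$v_t=z_{xx},\qquad H_t=-cH_x,\qquad c_t+2cc_x=c_{xx},\qquad v=z_x=0\ \text{ at }x=0.$$
By \eqref{eq:U}, $\phi(\cdot,t)$ is a convolution of log-concave functions, so $c_x\ge0$. Let $\psi=z_x+cv$ and $\mathcal L=\partial_t-\partial_x^2+2c_x$. Using $z_t-z_{xx}=-cH_x$ and $v_t-v_{xx}=H_{xx}$, we find
$$\mathcal L\psi=c_xH_x=-c_x\phi\,h'(U),\qquad\psi(0,t)=0,\qquad\psi_x(0,t)=-cH_x(0,t)=h'(t^\beta)\beta t^{\beta-1}.$$
The same computation with $H=0$ and $z=v=U$ gives $\mathcal L(\phi-cU)=0$. Moreover, $\mathcal L\phi=2c_x\phi$. At $x=0$ we have $cU=R\phi$ with $R=\beta/\omega^2<1$. Hence
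$$\Psi=\frac12\Big(\phi-\frac{\phi-cU}{1-R}\Big)\qquad\text{satisfies}\qquad\mathcal L\Psi=c_x\phi,\quad\Psi(0,t)=0.$$

Duhamel's formula with the source $h'(U)U_t$ gives $|v|+\sqrt t|z_x|\le Ct^\beta e^{-x^2/16t}$. Also $0\le c\le C(t^{-1/2}+x/t)$. Thus $\psi$ and $\Psi$ are $O(t^{\beta-1/2})$ uniformly in $x$, and the maximum principle yields $|\psi|\le m\Psi$. Consequently $|\psi_x(0,t)|\le m\Psi_x(0,t)$.

Now $(\phi-cU)_x=-c_xU$ and $c_x=c^2-\phi_t/\phi$. At $(x,t)=(0,1)$ we have $c\phi=\beta$ and $c_x=\frac12-\beta(1-R)$. By scaling and Watson's inequality,
$$\frac{\Psi_x(0,t)}{\beta t^{\beta-1}}=\frac1{4\beta(1-R)}-1<\frac1{4\beta}<\frac12 .$$
Hence $m\le m/2$, and $h\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}
The implication from right to left follows from the maximum principle and uniqueness for \eqref{eq:par}--\eqref{eq:bc}. For the converse we assume throughout this section that $j_1\equiv j_2$ on $\Gamma_M\times(0,T)$ and that Assumptions~\ref{ass:1} and \ref{ass:2} hold.

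\subsection{Basic identity and estimates}
Let $A_i(\xi)=\int_0^\xi a_i$, and define
$$h=A_1-A_2,\qquad S(t)=\max_{I(t)}|h|,\qquad z=A_1(u_1)-A_2(u_2).$$
We have to show that $S(T)=0$. Put
$$\eta(\xi)=\xi-A_1^{-1}(A_2(\xi)),\qquad b=\int_0^1(A_1^{-1})'\big(A_2(u_2)+\theta z\big)d\theta .$$
Then $|\eta|\le|h|/\underline a$, and $b\in[1/\overline a,1/\underline a]$ is a Lipschitz function of $(u_1,u_2)$. Since $u_1-u_2=bz-\eta(u_2)$, subtracting the two equations gives
\begin{align}\label{eq:z}
\partial_t(bz)-\Delta z=\partial_t\eta(u_2),\qquad z=h(g)\ \text{ on }\partial\Omega,\qquad\partial_nz=0\ \text{ on }\Gamma_M.
\end{align}
The function $W=\int_0^tz\,dt'$ therefore satisfies
\begin{align}\label{eq:W}
b\,\partial_tW-\Delta W=\eta(u_2),\qquad W(0)=0.
\end{align}

\begin{lemma}\label{lem:holder}
(a) For $x_1\in\partial\Omega$ and $0<t\le T$,
$$\int_0^t\int_\Omega z^2e^{-|x-x_1|/\sqrt t}\,dx\,dt'\le Ct^{1+d/2}S(t)^2.$$
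(b) Let $x_1\in\Gamma_0$, use the variables \eqref{eq:scale}, and suppose that $|\partial_{y_d}\hat u_2(0,\tau_0)|\ge\delta>0$ for some $\tau_0\in(0,1]$. Then there are $\rho,C>0$, independent of $x_1$ and $t_1$, such that for every $\tau_1\in[\tau_0,1]$ the function $z$ satisfies, in the variables $(y,\tau)$,
$$\|z\|_{C^\gamma(\{|y|\le\rho,\ |\tau-\tau_0|\le\rho,\ \tau\le\tau_1\})}\le CS(t_1\tau_1).$$
\end{lemma}
\begin{proof}
(a) Let $E(\cdot,t')$ be the harmonic extension of $h(g(\cdot,t'))$, so that $|E|\le S(t)$ for $t'\le t$. The function $\tilde W=W-\int_0^{t'}E$ vanishes on $\partial\Omega$. It satisfies \eqref{eq:W} with the right-hand side $F=\eta(u_2)-bE$, and $|F|\le CS(t)$. We test with $\mu\tilde W_t$, where $\mu=e^{-|x-x_1|/\sqrt t}$. Since $|\nabla\mu|\le\mu/\sqrt t$, Young's inequality gives
$$\int_\Omega\mu b\tilde W_t^2+\frac{d}{dt'}\int_\Omega\mu|\nabla\tilde W|^2\le C\int_\Omega\mu F^2+\frac Ct\int_\Omega\mu|\nabla\tilde W|^2.$$
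The claim follows from Gronwall's lemma and $z=\tilde W_t+E$.

(b) We work in scaled variables. By Lemma~\ref{lem:reg}, $|\partial_{y_d}\hat u_2|\ge\delta/2$ in a neighborhood of $(0,\tau_0)$ of uniform size. We may assume that its boundary part lies in $\Gamma_M$. In this neighborhood the field $V=e_d\,\partial_\tau\hat u_2/\partial_{y_d}\hat u_2$ is bounded, $\div V$ is bounded in $L^p$, and $\partial_\tau\eta(u_2)=V\cdot\nabla\eta(u_2)$. By \eqref{eq:z}, the function $\zeta=bz$ solves
$$\partial_\tau\zeta-\div\big(b^{-1}\nabla\zeta+\zeta\nabla b^{-1}+\eta(u_2)V\big)=-\eta(u_2)\div V .$$
The normal component of the field in brackets equals $\eta(u_2)V\cdot n$ on the boundary. By Lemma~\ref{lem:reg}, $b$ is uniformly Lipschitz.

For $p>(d+2)/2$, the local H\"older estimate for the conormal problem \cite[Ch.~VI]{Li96} bounds $\zeta$ in $C^\gamma$ on a smaller neighborhood by
$$C\big(\|\zeta\|_{L^2}+\|\eta(u_2)V\|_{L^\infty}+\|\eta(u_2)\div V\|_{L^p}\big),$$
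where only times $\tau\le\tau_1$ enter. By (a), this is at most $CS(t_1\tau_1)$.
\end{proof}

\subsection{Propagation of uniqueness}
The following step does not use Assumption~\ref{ass:3}.
\begin{lemma}\label{lem:cont}
If $S(t')=0$ for some $t'$ with $I(t')\ne\{0\}$, then $S(T)=0$.
\end{lemma}
\begin{proof}
Let $t_*\ge t'$ be the largest zero of $S$, and suppose that $t_*<T$. By Lemma~\ref{lem:holder}(a), $z=0$ for $t\le t_*$. For small $\epsilon>0$ choose $\xi_\epsilon\in I(t_*+\epsilon)\setminus I(t_*)$ with $|h(\xi_\epsilon)|=S(t_*+\epsilon)>0$. By Assumption~\ref{ass:2}, we can write $\xi_\epsilon=g(x_\epsilon,t_\epsilon)$ with $x_\epsilon\in\Gamma_0$ and $t_*<t_\epsilon\le t_*+\epsilon$.

Along a sequence $\epsilon\to0$ we have $x_\epsilon\to x_*\in\Gamma_0$, and $g(x_*,t_*)$ is an end point of $I(t_*)$. Thus $A_2(u_2)$, which solves $w_t=a_2(u_2)\Delta w$, attains an extremum over $\overline\Omega\times[0,t_*]$ at $(x_*,t_*)$. It is not constant there, since $I(t_*)\ne\{0\}$. The strong maximum principle and Hopf's lemma give $\partial_nu_2(x_*,t_*)\ne0$. Lemma~\ref{lem:holder}(b) with $x_1=x_*$ and $t_1=T$ now yields
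$$S(t_*+\epsilon)=|z(x_\epsilon,t_\epsilon)-z(x_\epsilon,t_*)|\le C\epsilon^\gamma S(t_*+\epsilon).$$
This is impossible for small $\epsilon$.
\end{proof}

\subsection{The start of the experiment}
\begin{lemma}\label{lem:start}
If Assumption~\ref{ass:3} holds, then $S(t')=0$ for some $t'>0$.
\end{lemma}
\begin{proof}
By Assumptions~\ref{ass:2} and \ref{ass:3}, there is a point $x\in\Gamma_0$ with $g_0(x)\ne0$. By Lemma~\ref{lem:reg}, $j_i(x,t)/t^{\beta-1/2}\to\sqrt{a_i(0)}\,\omega g_0(x)$ as $t\to0$. Hence $a_1(0)=a_2(0)$, and after rescaling time we may assume that this value is $1$.

Suppose that $S(t)>0$ for all $t>0$. Since $S(t)/t^\beta$ is bounded, we can choose $t_n\to0$ with
$$S(t)\le2(t/t_n)^\beta S(t_n)\qquad\text{for }0<t\le t_n.$$
Choose $\xi_n\in I(t_n)$ with $|h(\xi_n)|=S(t_n)$. After passing to a subsequence and possibly replacing $u$ by $-u$, we have $\xi_n>0$. Assumption~\ref{ass:3} then implies $\max g_0>0$, so that $[0,t^\beta/C]\subset I(t)$ for small $t$. It follows that
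\begin{align}\label{eq:peak}
|h(\xi)|\le CS(t_n)\,\xi/t_n^\beta\qquad\text{for }0\le\xi\in I(t_n).
\end{align}
In particular, $\xi_n\ge t_n^\beta/C$. Write $\xi_n=g(x_n,t_n\tau_n)$ with $x_n\in\Gamma_0$ and $\tau_n\le1$. Along a subsequence, $x_n\to x_0$ and $\tau_n\to\tau_0$, where $\tau_0>0$ and $m=g_0(x_0)>0$.

We use the variables \eqref{eq:scale} with $(x_1,t_1)=(x_n,t_n)$ and set
$$z_n=\frac z{S(t_n)},\qquad W_n=\frac W{t_nS(t_n)},\qquad h_n(\xi)=\frac{h(mt_n^\beta\xi)}{S(t_n)}.$$
By Lemma~\ref{lem:reg} and \eqref{eq:U}, Lemma~\ref{lem:holder}(b) applies at every $\tau\in(0,1]$, uniformly for large $n$. A subsequence of
$$z_n(0,\tau)=h_n\big(\tau^\beta\tilde g(x_n,t_n\tau)/m\big)$$
thus converges locally uniformly on $(0,1]$. We write the limit as $h_*(\tau^\beta)$. Then $h_*\in C((0,1])$, and $h_n\to h_*$ locally uniformly on $(0,1)$. Moreover, $|h_*(\xi)|\le C\xi$ by \eqref{eq:peak}, and $|h_*(\tau_0^\beta)|=1$.

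By Lemma~\ref{lem:holder}(a) and \eqref{eq:W}, the functions $W_n$, $\partial_\tau W_n$, $\Delta W_n$ are bounded in $L^2$ with weight $e^{-|y|}$. On every bounded set, $\partial_nW_n=0$ for large $n$. Hence $W_n$ is locally bounded in $L^2(0,1;H^2)$ up to the boundary. Furthermore, $b\to1$ uniformly, and $\eta(u_2)/S(t_n)\to h_*(U(y_d,\tau))$ boundedly and pointwise. A weak limit $W_*$ therefore solves
$$\partial_\tau W_*-\Delta W_*=h_*(U(y_d,\tau))\quad\text{for }y_d>0,\qquad\partial_{y_d}W_*|_{y_d=0}=0,\qquad W_*(0)=0,$$
and its boundary values are $\int_0^\tau h_*(\sigma^\beta)d\sigma$. By even reflection and Tikhonov's uniqueness theorem, $W_*$ is the bounded solution, which depends only on $(y_d,\tau)$. Lemma~\ref{lem:model} gives $h_*\equiv0$, a contradiction.
\end{proof}

Under Assumption~\ref{ass:3} we have $I(t')\ne\{0\}$ for all $t'>0$. Lemmas~\ref{lem:cont} and \ref{lem:start} thus show that $A_1=A_2$ on $I(T)$, which proves Theorem~\ref{thm:1}.\qed

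\section{Non-uniqueness for a flat start}\label{sec:counter}
We now prove Theorem~\ref{thm:2}. In this section $d=1$.

\subsection{A representation formula}
Let $N(x,t)=(\pi t)^{-1/2}e^{-x^2/4t}$ and $P=-N_x\ge0$. For a function $H=h(u)$ on the half line $x>0$, put
\begin{align}\label{eq:Z}
Z[h](t)=\int_{-\infty}^t\int_0^\infty N(x,t-\tau)\,\partial_\tau H(x,\tau)\,dx\,d\tau.
\end{align}
This is the value at $x=0$ of the causal solution of $z_t-z_{xx}=H_t$, $z_x(0,t)=0$.

Where $u_x<0$, we have $H_t=-cH_x$ with the velocity $c=-u_t/u_x$ of the isotherms. Let $\varphi(x)$ be a smooth cutoff that equals $1$ near $0$ and vanishes for $x\ge1$. Integration by parts shows that the contribution of $t'<\tau<t''$ to \eqref{eq:Z} is
\begin{align}\label{eq:rep}
\int_{t'}^{t''}(NcH)|_{x=0}\,d\tau+\int_{t'}^{t''}\!\!\int_0^\infty\big[(\varphi cN)_x+(1-\varphi)N_t\big]H\,dx\,d\tau+\Big[\int_0^\infty(1-\varphi)NH\,dx\Big]_{\tau=t'}^{t''}.
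\end{align}
If $t''<t$, or if $H$ vanishes near $(0,t)$, we may instead take $\varphi=0$ and omit the first term. Note that $\int N\,dx=1$, $\int P\,dx=(\pi t)^{-1/2}$, and $\int|N_t|\,dx\le C/t$. This gives the following bounds.
\begin{lemma}\label{lem:rep}
If $|c|+|c_x|\le C_0$ on $[0,1]\times[t',t'']$, then \eqref{eq:rep} is bounded by $C\sup|H|$, where $C$ depends only on $C_0$ and an upper bound for $t-t'$. If $|c|+|c_x|\le C_0$ on $[0,1]\times[t-\frac12,t]$, then
$$|Z[h](t)|\le C(C_0)\int_{-\infty}^t(t-\tau)^{-1/2}\sup_{x>0,\ \tau'\le\tau}|H(x,\tau')|\,d\tau .$$
\end{lemma}
For the solutions $u$ of the next subsection, \eqref{eq:rep} defines $Z[h]$ as a continuous function of $t$ for all measurable $h$ with $|h|\le C\xi$. Under such a bound, $Z[h](t)$ is weak-$*$ continuous in $h$. Identities for smooth $h$ therefore extend to this class.

\subsection{Amplification by one temperature step}
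Fix a smooth nondecreasing function $\zeta_0$ with $\zeta_0=0$ on $(-\infty,0]$, $\zeta_0>0$ on $(0,\infty)$, and $\zeta_0=1$ on $[1,\infty)$. For a large integer $l$ let
$$L=\log l,\qquad\nu=L^{-2},\qquad\theta_l=1-\frac{L+\nu}{l^2}\ge\frac34,\qquad\zeta(\sigma)=\zeta_0(\sigma)\,\zeta_0\Big(\frac{L+\nu-\sigma}\nu\Big),$$
and define
$$G_l(t)=b_l\int_{-\infty}^{l^2(t-\theta_l)}\zeta(\sigma)e^\sigma d\sigma .$$
Here $b_l$ is chosen so that $G_l(1)=1$, and $lb_l\to1$ as $l\to\infty$. The function $G_l$ rises from $0$ to $1$ on $[\theta_l,1]$ and is constant elsewhere.

By a \emph{model of index $l$} we mean a datum
$$g(t)=\sum_{i\ge0}2^{-i}G_{l^{(i)}}(t+i),\quad t\le1,\qquad l^{(0)}=l,\quad l_0\le l^{(i)}\le l+i,$$
together with the solution $u(x,t)=\int_{-\infty}^t\erfc\big(x/2\sqrt{t-\tau}\big)g'(\tau)d\tau$ of the heat equation on $x>0$. Note that $g(-i)=2^{-i}$ and $g(1)=2$.

\begin{lemma}\label{lem:amp}
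There are $\kappa,\eps\in(0,\frac12)$ and $l_0$ such that the numbers $\Lambda_l=\frac\kappa2\sqrt{\log l}$ satisfy $\Lambda_{l_0}\ge2$ and the following holds in every model of index $l\ge l_0$. Suppose that $h\in L^\infty(0,2)$ satisfies
\begin{align}\label{eq:cone}
|h|\le\tfrac5\kappa\Lambda_{l_0}^{-i}\ \text{ on }(2^{-i-1},2^{-i})\text{ for }i\ge0,\qquad|h-1|\le\eps\ \text{ on }(\tfrac{1+\eps}2,1),
\end{align}
and that $h(g(t))=Z[h](t)$ for a.e.\ $t\in(\theta_l,1)$. Then $Z=Z[h]$ satisfies, for $t\in[\theta_l,1]$,
$$|Z(1)|>\Lambda_l,\qquad|Z(t)|<\tfrac5\kappa|Z(1)|,\qquad|Z(t)-Z(1)|<\eps|Z(1)|\ \text{ if }G_l(t)\ge\eps.$$
Moreover, $|Z|\le C_l$ on $[0,1]$, where $C_l$ depends only on $l$.
\end{lemma}
\begin{proof}
Constants $C$ in this proof do not depend on the model. Let $\bar u$ be the solution without the term $i=0$. Then $u\ge\bar u$, with equality for $t\le\theta_l$, and $u_t\ge0$. The explicit formula shows the following, uniformly in the model:
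\begin{itemize}
\item all derivatives of $\bar u$ are bounded on $[0,1]\times[\frac14,1]$;
\item there are $0<x_1<1<x_2$ with $u>\frac34$ on $[0,x_1]\times[\frac14,1]$ and $u<\frac12$ for $x\ge x_2$;
\item $-u_x\ge-\bar u_x\ge1/C$ on $[0,x_2]\times[-\frac12,1]$, because of the term $i=2$.
\end{itemize}

\emph{Step 1: isotherms during the rise.} We use the variables $y=lx$ and $\tau=l^2(t-\theta_l)\in[0,L+\nu]$, in which \eqref{eq:Z} has the same form. For $y\le l$ we write
$$\cU:=\frac{u-1}{b_l}=e^{\tau-y}+\mathcal R-e^LV.$$
The term $\mathcal R$ is the sum of $(\bar u-1)/b_l$ and the caloric function with boundary values $\int_{-\infty}^\tau(\zeta_0-1)e^\sigma d\sigma$. Thus $|\mathcal R|\le C(1+y)$, and its first and second derivatives are bounded.

The caloric function $V$ vanishes for $\tau\le L$ and has the boundary values $\int_L^\tau(1-\zeta)e^{\sigma-L}d\sigma$ for $\tau\ge L$. Their derivative is increasing and bounded by $e$. Hence
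$$|V|+|V_y|\le C\sqrt\nu\,e^{-2y},\qquad|V_\tau|=|V_{yy}|\le Ce^{-2y},\qquad\int_0^\infty e^y|V_{\tau y}|\,dy\le C.$$
Together with $-\cU_y\ge1/C$, this gives $-\cU_y\ge(1+e^{\tau-y})/C$ and $|\cU_{yy}|\le C|\cU_y|$ for large $l$. Since $1-c=(\cU_\tau+\cU_y)/\cU_y$, we obtain
\begin{align}\label{eq:c}
1-c=\epsilon_1+\epsilon_2,\qquad|\epsilon_1|+|\partial_y\epsilon_1|\le\frac C{1+e^{\tau-y}},\qquad\sup_y|\epsilon_2|+\int_0^l|\partial_y\epsilon_2|\,dy\le C,
\end{align}
where $\epsilon_2=-e^L(V_\tau+V_y)/\cU_y$ vanishes for $\tau\le L$.

Next we locate the levels $\cU>0$. The lower bound $\cU\ge\frac12e^{\tau-y}-C(1+y)$ gives a constant $\sigma_1$ with
\begin{align}\label{eq:front}
\cU>0\qquad\text{for }y\le\tau/2,\quad\tau\ge\sigma_1/2.
\end{align}
By the maximum principle, $\cU\le e^{\tau-y}-\min\{y,l\}/C$. Also $\cU(0,\tau')\ge e^{\min\{\tau',L\}}-e$. Therefore $\cU(y,\tau)>0$ implies
\begin{align}\label{eq:levels}
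y\le\tau+C\le l,\qquad\cU(y,\tau)=\cU(0,\tau')\ \text{ for some }\tau'\le\min\{\tau,(\tau-y)_++C\}.
\end{align}

\emph{Step 2: the old levels.} Let $h_{\rm old}=h$ on $(0,1)$ and $h_{\rm old}=1$ on $[1,2]$. We claim that
\begin{align}\label{eq:D}
\kappa/2\le D:=1-Z[h_{\rm old}]\le2\qquad\text{on }[\theta_l,1].
\end{align}
Let $h^0$ be smooth and nondecreasing, equal to $0$ below $\frac12$ and to $1$ above $\frac{1+\eps}2$. For $\frac12<\xi<\frac34$ let $x=X_\xi(\tau)$ be the isotherm $u=\xi$. It starts at $x=0$ and is nondecreasing. Along it,
$$\tfrac{d}{d\tau}\erf\big(X_\xi/2\sqrt{t-\tau}\big)=N(X_\xi,t-\tau)X_\xi'+P(X_\xi,t-\tau).$$
Since $Z[h^0](t)=\int(h^0)'(\xi)\int NX_\xi'\,d\tau\,d\xi\ge0$, integration gives
$$1\ge1-Z[h^0](t)=\int(h^0)'(\xi)\int P(X_\xi(\tau),t-\tau)\,d\tau\,d\xi\ge\kappa .$$
Here $\kappa>0$ is an absolute constant, because $x_1\le X_\xi(\tau)\le x_2$ for $\frac14\le\tau\le\frac12$.

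Write $h_{\rm old}-h^0=r_1+r_2$ with $r_1$ supported in $\xi\le\frac34$ and $r_2$ in $[\frac34,1]$. The function $r_1(u)$ vanishes on $[0,x_1]\times[\frac14,1]$, so that $Z[r_1]=\iint N_t\,r_1(u)$ with a kernel that is bounded on the support. The levels in $(\frac12,\frac34)$ occur only for $x\le x_2$ and $\tau\ge-\frac14$. They contribute at most $C\int_{1/2}^{3/4}|r_1|d\xi\le C\eps/\kappa$. The lower levels contribute at most $C\kappa^{-1}\sum_{i\ge1}\Lambda_{l_0}^{-i}$, since $u\le2^{-i}$ for $\tau\le-i$.

For $r_2$ we have $|r_2|\le\eps$, and $r_2(u)=0$ before time $-\frac14$. The times up to $\theta_l$ contribute $O(\eps)$ to $Z[r_2]$. This follows from \eqref{eq:rep} with $\varphi=0$ up to time $\frac14$, and from Lemma~\ref{lem:rep} for $\bar u$ afterwards. For the later times we use the variables of Step 1 and put $\sigma=l^2(t-\theta_l)$. If $\sigma\le\sigma_1$, their contribution is $O(\eps)$ by \eqref{eq:c} and Lemma~\ref{lem:rep}. If $\sigma\ge\sigma_1$, then $r_2(u)$ vanishes on the set \eqref{eq:front}, and \eqref{eq:rep} with $\varphi=0$ gives the bound
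$$\eps\Big(1+\int_0^{\sigma/2}\frac{C\,d\tau}{\sigma-\tau}+\int_{\sigma/2}^\sigma\int_{\sigma/4}^\infty|N_t(y,\sigma-\tau)|\,dy\,d\tau\Big)\le C\eps .$$
Choosing first $\eps$ small and then $l_0$ large, we get $|Z[r_1+r_2]|\le\kappa/2$. This proves \eqref{eq:D}.

\emph{Step 3: the new levels.} We stay in the variables of Step 1. Let $\tilde h=h-h_{\rm old}$, $\tilde H=\tilde h(u)$, and $f=\tilde h(g)=Z-1$. By hypothesis, $f-Z[\tilde h]=-D$. Put $\mathcal JF(\sigma)=\int_0^\sigma N(0,\sigma-\tau)F(\tau)d\tau$. The Laplace transform of $N(y,\cdot)$ is $e^{-\sqrt s\,y}/\sqrt s$, and one integration by parts in $y$ gives
$$\mathcal J\big(f-Z[\tilde h]\big)=-\iint N\tilde H_y\,dy\,d\tau .$$
Since $Z[\tilde h]=-\iint Nc\tilde H_y$, applying $1+\mathcal J$ to $f-Z[\tilde h]=-D$ yields
\begin{align}\label{eq:f}
f=-D-\mathcal JD+\mathcal E,\qquad\mathcal E(\sigma)=-\int_0^\sigma\big(N(1-c)\big)\big|_{y=0}\,f\,d\tau-\int_0^\sigma\!\!\int_0^\infty\big(N(1-c)\big)_y\tilde H\,dy\,d\tau.
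\end{align}

Let $m(\sigma)=\sup_{[0,\sigma]}|f|$. For $\sigma\le L$, \eqref{eq:c} gives $|\mathcal E(\sigma)|\le C\int_0^\sigma(1+(\sigma-\tau)^{-1/2})m(\tau)d\tau$. By Gronwall's lemma, $m(\sigma_2)\le C(\sigma_2)$ for every fixed $\sigma_2\le L$.

For a uniform bound we substitute $r=\tau-y$ in the integral containing $\epsilon_1$. We use \eqref{eq:c}, \eqref{eq:levels}, and the identity $\int_0^s(N+P)(y,s-y)dy=1$. The result is
$$|\mathcal E(\sigma)|\le C\int_0^\sigma\frac{e^{-\tau}m(\tau)}{\sqrt{\sigma-\tau}}d\tau+C\int_{-C}^\sigma e^{-r}m\big(\min\{\sigma,r_++C\}\big)dr+C\sqrt\nu\,m(\sigma),$$
where the last term comes from $\epsilon_2$. Put $M=\sup m(\sigma)/\sqrt{1+\sigma}$, which is finite. Splitting the integrals at $\sigma_2$, we find
$$|\mathcal E|\le C(\sigma_2)+C\big(e^{-\sigma_2/2}+L^{-1/2}\big)M .$$
We fix $\sigma_2$ large and then increase $l_0$. Then \eqref{eq:D} and \eqref{eq:f} give $M\le C$ and $|\mathcal E|\le C$. Thus $|Z+\mathcal JD|\le C$, where
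$$\kappa\sqrt{\sigma/\pi}\le\mathcal JD(\sigma)\le4\sqrt{\sigma/\pi},\qquad|\mathcal JD(\sigma)-\mathcal JD(\sigma')|\le C|\sigma-\sigma'|^{1/2}.$$
If $G_l(t)\ge\eps$, then $\sigma\ge L-C(\eps)$. The three inequalities follow once $l_0$ is large enough. The last assertion follows from Lemma~\ref{lem:rep}, since $|h|\le C_l\xi$ and $l^{(1)}\le l+1$.
\end{proof}

\subsection{Construction of the Dirichlet datum}
Let $K_{l_0}<K_{l_0+1}<\dots$ be integers with $K_l\ge l$, to be fixed later. Put $\lambda_k=l$ for $K_l\le k<K_{l+1}$. With $K=K_{l_0}$, $T=1/K$, and $t_k=1/k$ we define
\begin{align}\label{eq:g}
g(t)=t\,2^{-1/t}+\sum_{k\ge K}2^{-k}G_{\lambda_k}(k+1-1/t),\qquad0<t\le T.
\end{align}
Then $g'>0$. Since $\lambda_k\le k$, the function $g$ is smooth on $[0,T]$ and flat at $0$. We call $[t_{k+1},t_k]$ \emph{stage $k$}, and the part of it where $k+1-1/t\ge\theta_{\lambda_k}$ its \emph{rise}.

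By reflection at $x=1$, it suffices to work on $(0,1)$ with a homogeneous Neumann condition at $x=1$. Let $u$ be the solution for $a\equiv1$, and let $j=-u_x(0,\cdot)$. Then
\begin{align}\label{eq:j}
j(t)=\int_0^tN(0,t-\tau)\Theta(t-\tau)g'(\tau)d\tau,\qquad\Theta(t)=\sum_{m\in\mathbb Z}(-1)^me^{-m^2/t}\in(0,1].
\end{align}

Let $\mathcal B$ be the set of all $h\in C^2([0,g(T)])$ with $h(0)=h'(0)=0$ and $|h''|\le1$. We extend $h$ by zero to the left. To the right we extend it with constant $h''$ up to $\xi=\frac13$ and with constant $h'$ thereafter, so that $|h'|\le\min\{|\xi|,\frac13\}$. Put $A(\xi)=\xi+h(\xi)$. Let $u^h$ solve
$$u^h_t=A(u^h)_{xx},\qquad-A(u^h)_x|_{x=0}=j,\qquad u^h_x|_{x=1}=0,\qquad u^h(0)=0 .$$
The function $z=A(u^h)-u$ solves $z_t-z_{xx}=\partial_th(u^h)$ with homogeneous Neumann conditions. Hence $z(0,t)$ is given by \eqref{eq:Z}, with $H=h(u^h)$ extended evenly and periodically. Since $A$ is injective,
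\begin{align}\label{eq:goal}
z(0,t)=h(g(t))\quad\Longleftrightarrow\quad u^h(0,t)=g(t).
\end{align}
Our task is to find $h\ne0$ for which this holds at all times.

The \emph{scaled variables of stage $k$} are given by $x=y/\sqrt{k(k+1)}$ and $t=t_{k+1}+\tau/(k(k+1))$, with temperatures multiplied by $2^k$. Stage $k$ becomes $0\le\tau\le1$. Stage $k+i$ has length at most $1$ and lies in $\tau\ge-i$. By an \emph{$l$-sequence} we mean a sequence of choices of $(K_m)_m$, $h\in\mathcal B$, and $k$, such that $\lambda_k=l$ and $k\to\infty$.

\begin{lemma}\label{lem:nonlin}
Every $l$-sequence has a subsequence along which, in the scaled variables, $g$ and $u^h$ converge to a model of index $l$. The convergence is locally uniform, together with the first derivatives and with $c$ and $c_y$. Moreover, there are $k_1(l)$ and $C_l$ such that for all $(K_m)_m$, all $h\in\mathcal B$, and all $k\ge k_1(l)$ with $\lambda_k=l$,
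$$-u^h_y\ge1/C_l,\quad|c|+|c_y|\le C_l\ \text{ on }[0,1]\times[-\tfrac12,1],\qquad\|z(0,\cdot)\|_{C^{9/4}([-1/4,1])}\le C_l .$$
\end{lemma}
\begin{proof}
Since $\lambda_{k+i}\le l+i$, we may assume that each $\lambda_{k+i}$ is eventually constant. The scaled $g$ then converges in $C^\infty_{\rm loc}$ to a model datum. On stage $k+i$ we have $g'\le C_l(1+i)^42^{-i}$, so $g'\le C_le^{\tau/2}$ for all $\tau\le1$. By \eqref{eq:j}, $0<j\le C_le^{\tau/2}$, and $j$ converges in $C^\infty_{\rm loc}$ to the flux of the model.

The function $w=A(u^h)$ solves $w_\tau=\alpha(w)w_{yy}$, where $\alpha=A'\circ A^{-1}\in[\frac23,\frac43]$. Let $Y$ be the scaled length of the interval. Comparison with a multiple of $e^{\tau/2}\cosh((Y-y)/2)/\sinh(Y/2)$ gives $0\le w\le C_le^{\tau/2}$. On the range of $w$, both $\alpha-1$ and $\alpha'$ are therefore $O(2^{-k})$.

Local estimates bound $w$ in $W^{2,1}_p$ and then in $C^{2+\gamma,1+\gamma/2}$. Both $w_\tau$ and $w_y$ solve the linear equation $q_\tau=\alpha q_{yy}+\alpha'(w)w_{yy}q$, with smooth Neumann and Dirichlet data, respectively. They are thus locally bounded in $W^{2,1}_p$ for all $p<\infty$. Every limit of $w$ solves the heat equation, has the flux of the model, and is $O(e^{\tau/2})$. It is therefore the model solution. This proves the convergence and, by contradiction, the bounds for $u^h_y$, $c$, and $c_y$.

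The quotient $c=-w_\tau/w_y$ is locally bounded in $W^{2,1}_p$ and satisfies
\begin{align}\label{eq:burgers}
c_\tau+2cc_y=\alpha(w)c_{yy},\qquad c_y=\frac{c^2}{\alpha(w)}-\frac{j'}j\quad\text{at }y=0.
\end{align}
The boundary condition follows from $w_{y\tau}=-(cw_y)_y$ and $\alpha w_{yy}=-cw_y$. Its right-hand side is bounded in $C^{3/4}$, so Schauder's estimate bounds $c$ in $C^{5/2,5/4}$ near $y=0$. Since $w_\tau=cj$ and $z=w-g$ at $y=0$, the last bound follows.
\end{proof}

\subsection{Solutions with a small seed}
From now on we require $K_l\ge k_1(l)$. Fix smooth functions $e,\chi:\RR\to[0,1]$. Let $e$ be supported in $[0,\frac32]$ with $e=1$ on $[\frac14,\frac54]$, and let $\chi=0$ on $(-\infty,\frac54]$ and $\chi=1$ on $[\frac32,\infty)$.

For $n>K$ let $X_n$ be the space of all $h\in C^2([0,g(T)])$ that vanish on $[0,g(t_{n+1})]$, with the norm $\max|h''|$. For $h$ in its closed unit ball we define $\cT h\in X_n$, and we also define $e_n\in X_n$, by
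$$(\cT h)(g(t))=\chi(n+1-1/t)\,z(0,t),\qquad e_n(g(t))=e(n+1-1/t).$$
By Lemma~\ref{lem:nonlin}, $\cT$ maps the unit ball into a bounded subset of $C^{9/4}$. Since $u^h$ depends continuously on $h$, the map $\cT$ is continuous and compact.

\begin{lemma}\label{lem:seed}
(a) Let $\|h\|\le1$ and $h=\mu\cT h+\varrho e_n$ with $\mu\in[0,1]$ and $\varrho\ge0$. For $K\le k\le n$ put $Y_k=\varrho+\sup_{t\le t_k}|z(0,t)|$. Then $|h(u^h)|\le2Y_k$ for $t\le t_k$, and
$$Y_k\le C_{\lambda_k}\Big(\varrho+\sum_{i=k+1}^nY_i\Big).$$
(b) There are $\varrho>0$ and $h\in X_n$ with $\|h\|=1$ and $h=\cT h+\varrho e_n$.
\end{lemma}
\begin{proof}
(a) For $t\le t_{n+1}$ we have $u^h=u$ and $h(u^h)=0$. For later $t$, let $Y(t)=\varrho+\sup_{t'\le t}|z(0,t')|$, and let $S(t)$ be the supremum of $|h(u^h)|$ up to time $t$. Then $|h|\le Y(t)$ on $[0,g(t)]$. At $x=0$ we have $u^h=g+z-h(u^h)$, so the maximum principle gives $0\le u^h\le g(t)+Y(t)+S(t)$ up to time $t$. Since $|h'|\le\frac13$, we get $S\le Y+(Y+S)/3$, that is, $S\le2Y$. The bound for $Y_k$ now follows from Lemmas~\ref{lem:rep} and \ref{lem:nonlin} and Gronwall's lemma, applied in the scaled variables of stage $k$.

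(b) If $\varrho=0$, then (a) gives $Y_n=\dots=Y_K=0$ and hence $h=0$. By the homotopy in $\mu$, the Leray--Schauder degree of $I-\cT$ on the unit ball equals $1$. For large $\varrho$, the equation $h-\cT h=\varrho e_n$ has no solution in the ball, because $\cT$ is bounded. By homotopy invariance, it has a solution on the unit sphere for some $\varrho>0$.
\end{proof}

We next show that these solutions grow by the factor $\Lambda_{\lambda_k}$ in every stage. Let $B_l=C_l+2$, where $C_l$ is at least as large as the constants of Lemmas~\ref{lem:amp}, \ref{lem:nonlin}, and \ref{lem:seed}. We require in addition that $K_{l_0}\ge B_{l_0}$ and $K_l\ge K_{l-1}+B_l$ for $l>l_0$.

\begin{lemma}\label{lem:growth}
There are numbers $k_2(l)$ with the following property. Suppose that $K_l\ge k_2(l)$ for all $l$. Let $h$ be as in Lemma~\ref{lem:seed}(b), and put $f=h\circ g$ and $f_k=f(t_k)$. Then, for $K\le k\le n$,
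\begin{enumerate}
\item[(i)] $|f_k|\ge\Lambda_{\lambda_k}|f_{k+1}|$;
\item[(ii)] $|f|\le\frac5\kappa|f_k|$ on the rise of stage $k$;
\item[(iii)] $|f-f_k|\le\eps|f_k|$ on the part of stage $k$ where $G_{\lambda_k}(k+1-1/t)\ge\eps$;
\item[(iv)] $\varrho+|z(0,\cdot)|\le B_{\lambda_k}|f_k|$ on stage $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=n$ we have $f_{n+1}=0$ and $f=\varrho$ on the rise. This gives (i)--(iii), and (iv) follows from Lemma~\ref{lem:seed}(a).

We continue by downward induction. Fix $l$, and suppose that no threshold $k_2(l)$ makes the induction step valid for all admissible $(K_m)_m$ and all $n$. Then there is an $l$-sequence of solutions such that (i)--(iv) hold for the stages $k+1,\dots,n$ but fail for stage $k<n$. We pass to the subsequence of Lemma~\ref{lem:nonlin}, use the scaled variables, and divide $h$, $z$, and $\varrho$ by $f_{k+1}$. Note that $0<\varrho=f_n\le|f_{k+1}|$.

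The spacing of the $K_m$ implies $B_{\lambda_{k+i}}\le B_l+B_{l+1}+i$. By (i), (iv), and Lemma~\ref{lem:seed}(a), the normalized quantities satisfy $Y_{k+i}\le C(1+i)2^{-i}$ for $i\ge0$, with $C$ independent of the member of the sequence. Hence the normalized $h$ is bounded, and $|H|\le Ce^{\tau/2}$.

Along a further subsequence, $h$ converges weak-$*$ in $L^\infty(0,2)$ to some $h_*$. Because of the factor $t$ in the first term of \eqref{eq:g}, the temperatures attained outside the rises shrink to the points $2^{-i}$. Therefore (i)--(iii) for the earlier stages show that $h_*$ satisfies \eqref{eq:cone}.

The primitives of $h$ converge uniformly, and $u^h$ converges in $C^1_{\rm loc}$ to a model solution, whose $y$-derivative is negative. Hence $H$ and $(cH)|_{y=0}$ converge weak-$*$ to the corresponding quantities for $h_*$ in the model. We apply \eqref{eq:rep} for $\tau>-\frac12$, and with $\varphi=0$ for $\tau<-\frac12$. The kernels depend continuously in $L^1$ on the observation time. It follows that $z(0,\cdot)\to Z[h_*]$ uniformly on $[0,1]$.

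On the rise of stage $k<n$ we have $f=z(0,\cdot)$. Thus $h_*$ satisfies all hypotheses of Lemma~\ref{lem:amp}. Its strict inequalities and the bound $|Z[h_*]|\le C_l$ show that (i)--(iv) hold for stage $k$ far out in the sequence. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}
We choose the $K_l$ subject to the requirements above and to one more lower bound, which is stated below. Let $h_n\in X_n$ be the solutions of Lemma~\ref{lem:seed}(b), and let $I_k=[g(t_{k+1}),g(t_k)]$. This interval has length at least $2^{-k}$.

We have $|f_K|\le1$ and $B_{\lambda_k}\le k$. By (i) and (iv),
\begin{align}\label{eq:decay}
\max_{I_k}|h_n|\le k\prod_{i=K}^{k-1}\Lambda_{\lambda_i}^{-1}=O(2^{-qk})\qquad\text{for every }q,
\end{align}
uniformly in $n$, because $\Lambda_{\lambda_i}\to\infty$. In the scaled variables $g'\ge1/(Ck)$, and the derivatives of $g$ of each order are polynomially bounded in $k$. Since $\varrho\le1$ and $C_{\lambda_k}\le k$, Lemma~\ref{lem:nonlin} gives $\|h_n\|_{C^{9/4}(I_k)}\le C2^{Ck}$.

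Interpolation with \eqref{eq:decay} shows that $\max_{I_k}|h_n''|\to0$ as $k\to\infty$, uniformly in $n$. Hence a subsequence of $h_n$ converges in $C^2([0,g(T)])$ to some $h\in\mathcal B$ with $\max|h''|=1$. For $t\ge t_{n-1}$, \eqref{eq:goal} gives $u^{h_n}(0,t)=g(t)$. In the limit, $u^h(0,t)=g(t)$ for all $t$. So $a_1=1+h'\not\equiv1$ produces the flux $j$ from the datum $g$.

It remains to prove that $a_1$ is smooth. Put $\rho_r=4^{-r}/2$. We show by induction on $r\ge1$ that $a_1\in C^{r+\rho_r}$ and
\begin{align}\label{eq:ind}
\|a_1-1\|_{C^{r+\rho_r}([0,g(t_k)])}=O(2^{-qk})\qquad\text{for every }q.
\end{align}
For $r=1$ this follows from the interpolation above.

Assume \eqref{eq:ind} for some $r$ and write $\rho=\rho_r$. Since $w(0,\cdot)=A(g)$, we have $cj=a_1(g)g'$ at $y=0$. The boundary condition in \eqref{eq:burgers} thus becomes the linear condition
$$c_y-(g'/j)\,c=-j'/j,$$
whose coefficients are smooth. We differentiate the equation for $w$, and then the equation for $c$, up to $r$ times in $\tau$. Schauder's estimates show successively that $\partial_\tau^iw$ and $\partial_\tau^ic$ belong to $C^{2+\rho,1+\rho/2}$ near $y=0$ for $i\le r$. Hence $a_1(g)=cj/g'$ is of class $C^{r+1+\rho/2}$.

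For large $k$, the scaled coefficient has $C^{r+\rho}$ norm at most $2$. Under this condition, the norm of $cj$ in $C^{r+1+\rho/2}([-\frac14,1])$ is bounded by a constant $C(l,r)$, where $l=\lambda_k$. This constant does not depend on the choice of $(K_m)_m$. Our last requirement is that $K_l\ge C(l,r)$ for all $r\le l$. Then $\|a_1\|_{C^{r+1+\rho/2}(I_k)}\le C_r2^{C_rk}$, and interpolation gives \eqref{eq:ind} for $r+1$.

Thus $a_1\in C^\infty([0,g(T)])$, and we extend it to $\RR$ in accordance with Assumption~\ref{ass:1}. If $a_1\equiv1$ on some interval $[0,\delta]$, then Lemma~\ref{lem:cont} would give $h\equiv0$, which is false. This completes the proof.\qed

\section{Applications}
We state Theorem~\ref{thm:1} for two common experiments. In both, $\Omega$ and the coefficients are as in Assumption~\ref{ass:1}.

\subsection{Heating with a fixed profile}
Let $g(x,t)=p(x)q(t)$, where $p\ge0$ is smooth and not identically zero, and $q$ is smooth with $q(0)=0$. This includes a body immersed in a bath and a heater attached to a small patch.
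\begin{corollary}
Suppose that some derivative of $q$ is nonzero at $t=0$. Then the flux on any neighborhood of one maximum point of $p$ determines $a$ on the range of $g$.
\end{corollary}
\begin{proof}
Assumption~\ref{ass:2} holds with $\Gamma_0$ consisting of that point. Assumption~\ref{ass:3} holds because $q$ has one sign for small $t>0$.
\end{proof}
The heating protocol $q$ may oscillate, stall, or change sign at later times.

\subsection{Nonlinear storage}
Models with a temperature dependent heat capacity, and Richards' equation without gravity, have the form
$$\partial_t\mathsf d(u)=\div(a(u)\nabla u).$$
Let $\mathsf d$ be known and smooth, with $\mathsf d(0)=0$ and $\mathsf d'$ between positive constants.
\begin{corollary}
Let $g$ be smooth and satisfy Assumptions~\ref{ass:1}--\ref{ass:3}. Then the flux on $\Gamma_M\times(0,T)$ determines $a$ on the range of $g$.
\end{corollary}
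\begin{proof}
The function $\mathsf d(u)$ solves \eqref{eq:par} with the coefficient $(a/\mathsf d')\circ\mathsf d^{-1}$, the datum $\mathsf d(g)$, and the same flux. Theorem~\ref{thm:1} applies to this problem.
\end{proof}

\section{Discussion}
For a single experiment with constant initial state, the only obstruction to uniqueness lies at the initial temperature. By Lemma~\ref{lem:cont}, two coefficients with the same data that agree near this temperature agree on the whole range. A start as in Assumption~\ref{ass:3} removes the obstruction. Theorem~\ref{thm:2} shows that smoothness and strict monotonicity of the datum do not. In particular, the finite crossing hypothesis of the classical one-dimensional theory cannot be replaced by smoothness of the coefficients alone.

In contrast to \cite{EPS17}, we have not allowed unknown lower order terms. For one smooth experiment some restriction of this kind is necessary, because a suitable source $c(x,t)$ makes any smooth coefficient compatible with given smooth Cauchy data.

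Several questions remain. Our counterexample is one-dimensional, and we do not know whether the additional tangential information for $d\ge2$ restores uniqueness for flat data in general domains. We have not decided whether the sign condition in Assumption~\ref{ass:3} can be removed. Finally, the proof of Lemma~\ref{lem:start} is by compactness and gives no stability estimate.

\begin{thebibliography}{99}
\bibitem{Ca67} J.~R. Cannon. Determination of the unknown coefficient $k(u)$ in the equation $\nabla\cdot k(u)\nabla u=0$ from overspecified boundary data. \emph{J. Math. Anal. Appl.} 18 (1967), 112--114.
\bibitem{CD73} J.~R. Cannon and P. DuChateau. Determining unknown coefficients in a nonlinear heat conduction problem. \emph{SIAM J. Appl. Math.} 24 (1973), 298--314.
\bibitem{CD80} J.~R. Cannon and P. DuChateau. An inverse problem for a nonlinear diffusion equation. \emph{SIAM J. Appl. Math.} 39 (1980), 272--289.
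\bibitem{Ch89} M. Choulli. Uniqueness result for an unknown coefficient in a nonlinear diffusion problem. \emph{Quart. Appl. Math.} 47 (1989), 429--433.
\bibitem{CK24} J. Choy and Y. Kian. Simultaneous stable determination of quasilinear terms for parabolic equations. arXiv:2412.06349.
\bibitem{Du81} P. DuChateau. Monotonicity and uniqueness results in identifying an unknown coefficient in a nonlinear diffusion equation. \emph{SIAM J. Appl. Math.} 41 (1981), 310--323.
\bibitem{DTB04} P. DuChateau, R. Thelwell, and G. Butters. Analysis of an adjoint problem approach to the identification of an unknown diffusion coefficient. \emph{Inverse Problems} 20 (2004), 601--625.
\bibitem{DH88} S. D\"ummel and S. Handrock-Meyer. Uniqueness of the solution of an inverse problem for a quasilinear parabolic equation in divergence form. \emph{Z. Anal. Anwend.} 7 (1988), 241--246.
\bibitem{EPS15} H. Egger, J.-F. Pietschmann, and M. Schlottbom. Identification of nonlinear heat conduction laws. \emph{J. Inverse Ill-Posed Probl.} 23 (2015), 429--437.
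\bibitem{EPS17} H. Egger, J.-F. Pietschmann, and M. Schlottbom. On the uniqueness of nonlinear diffusion coefficients in the presence of lower order terms. arXiv:1703.07459.
\bibitem{Is06} V. Isakov. \emph{Inverse Problems for Partial Differential Equations}, 2nd ed. Springer, 2006.
\bibitem{KR21} B. Kaltenbacher and W. Rundell. On uniqueness and reconstruction of a nonlinear diffusion term in a parabolic equation. arXiv:2101.06696.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. AMS, 1968.
\bibitem{Li96} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{Lo86} A. Lorenzi. An inverse problem for a quasilinear parabolic equation. \emph{Ann. Mat. Pura Appl.} 142 (1985), 145--169.
\bibitem{Mu85} N.~V. Muzylev. The uniqueness of the solution of an inverse problem of nonlinear heat conduction. \emph{USSR Comput. Math. Math. Phys.} 25(5) (1985), 43--47.
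\bibitem{Pl63} A. Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci.} 11 (1963), 95--100.
\bibitem{Wa59} G.~N. Watson. A note on Gamma functions. \emph{Edinburgh Math. Notes} 42 (1959), 7--9.
\end{thebibliography}

\end{document}
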